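# The virtual Markov theorem by common refinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kamada's Markov theorem for virtual links. Cutting a diagram into arcs produces a virtual braid by an explicit formula. One more cut is a virtual stabilization, up to conjugation, and any two sets of cuts have a common refinement. So the Markov class of the braid depends only on the diagram. Each Reidemeister move is then checked by cutting around it.

## 1. The theorem and what is new

Virtual link diagrams are oriented and taken up to planar isotopy. Two diagrams are *equivalent* if they are related by the Reidemeister moves RI, RII, RIII, their purely virtual versions, and the mixed move, in which a strand with two virtual crossings slides past a real crossing. All orientations are allowed.

The virtual braid group $VB_m$ has generators $\sigma_i,\tau_i$ for $1\le i<m$. The $\sigma_i$ satisfy Artin's relations, the $\tau_i$ satisfy the Coxeter relations of $S_m$, and
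$$\sigma_i\tau_j=\tau_j\sigma_i\quad(|i-j|>1),\qquad \sigma_i\tau_{i+1}\tau_i=\tau_{i+1}\tau_i\sigma_{i+1}.$$
Words are drawn, and strands are oriented, from top to bottom. The crossing $\sigma_i$ is positive, so its overstrand enters in position $i+1$. The overstrand of $\sigma_i^{-1}$ enters in position $i$.

For $b\in VB_m$, we also write $b$ for the braid with a trivial strand added on the right. We write $\bar b$ when the strand is added on the left. Let $\sim$ be the equivalence relation generated by the following moves, where $a,b\in VB_m$.

- **Conjugation:** $ab\sim ba$.
- **Right stabilization:** $b\sim b\sigma_m^{\pm1}$ and $b\sim b\tau_m$.
- **Right exchange:** $a\sigma_m^{-1}b\sigma_m\sim a\tau_mb\tau_m$.
- **Left exchange:** $\bar a\sigma_1^{-1}\bar b\sigma_1\sim\bar a\tau_1\bar b\tau_1$.

**Theorem** (Kamada [7, Theorem 3.2]). *Two virtual braids $b,b'$ have equivalent closures if and only if $b\sim b'$.*

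For braid diagrams in place of braids, one adds the defining relations of $VB_m$ to the list of moves.

### Previous proofs

The shortest earlier proof I know is Kamada's own [7, §§4–5]. He braids every diagram around an axis and shows that braided diagrams with the same Gauss data are related by the moves. This requires matching the winding numbers of arcs, generic homotopies through braided curves, and a construction that interchanges two crossings around the axis. He then treats thirteen oriented moves. Two of these are auxiliary substitutes for the antiparallel RII moves, and one of those two needs a separate global construction.

Kauffman and Lambropoulou [9] gave a second proof. They analyse a braiding algorithm, prove an $L$-move theorem and a local algebraic version of it, and then recover Kamada's theorem. Later extensions adapt these methods, for example [5] and [11]. Bartholomew and Fenn [2] treat a related statement on the sphere by Vogel moves and peak reduction.

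### What is new

The theorem is Kamada's, and so is the plan of first attaching a Markov class to each diagram. The proof is simpler in three ways.

1. The hard direction has no geometric braiding process, axis, winding numbers or generic homotopies. It uses neither Alexander's theorem nor the fact that Gauss data determine a virtual link.
2. Independence of choices, which is Lemmas 5.1 and 5.2 of [7], reduces to the single identity (5) below.
3. Arcs can be numbered freely, so any curl or bigon can be placed at the edge of the braid. Both exchange moves then come from the single formula (6), with no auxiliary moves.

The hard direction quotes only the Coxeter presentation of $S_m$. The easy direction uses Kauffman's detour move. Section 4 obtains the welded theorem in a few more lines, and disproves a conjecture stated in [9].

Several ingredients are known. The elements $\lambda_{ij}$ are Bardakov's generators [1], up to convention. Braids are read from Gauss diagrams in [3] and [4]. Relation (4) is an algebraic form of the virtual $L$-move of [9], and common subdivisions are used in $L$-move proofs going back to [10]. The reductions in Cases 5 and 6 are standard [12]; their proofs are included.

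## 2. The braid of a cut diagram

The assignment $(i\ \ i{+}1)\mapsto\tau_i$ defines a homomorphism $S_m\to VB_m$, by which we regard permutations as braids. Permutations act on the right, so $i\pi$ is the image of $i$ under $\pi$.

**Lemma 1.** *There are elements $\lambda_{ij}\in VB_m$, for $i\ne j$, such that*
$$\lambda_{i,i+1}=\tau_i\sigma_i,\qquad \pi^{-1}\lambda_{ij}\pi=\lambda_{i\pi,\,j\pi}\quad(\pi\in S_m).\tag{1}$$
*If $i,j,k,l$ are distinct, then $\lambda_{ij}$ and $\lambda_{kl}$ commute.*

*Proof.* Put $\lambda_{ij}=\pi^{-1}\tau_1\sigma_1\pi$, where $1\pi=i$ and $2\pi=j$. Two choices of $\pi$ differ by a left factor fixing $1$ and $2$. Such a factor is a word in $\tau_3,\tau_4,\dots$, so it commutes with $\tau_1\sigma_1$. Thus $\lambda_{ij}$ is well defined and the second formula holds.

The permutation $\rho=\tau_{i+1}\tau_i$ sends $i,i+1$ to $i+1,i+2$, and the relations give $\rho^{-1}\tau_i\sigma_i\rho=\tau_{i+1}\sigma_{i+1}$. The first formula follows by induction. Conjugation reduces the last claim to the fact that $\tau_1\sigma_1$ commutes with $\tau_3\sigma_3$. ∎

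By (1), adding a strand on the right preserves $\lambda_{ij}$, and adding one on the left turns it into $\lambda_{i+1,j+1}$. Also
$$\sigma_i=\lambda_{i+1,i}\,\tau_i,\qquad \sigma_i^{-1}=\lambda_{i,i+1}^{-1}\,\tau_i.\tag{2}$$

Let $D$ be a diagram. A *passage* is one of the two visits of the link to a real crossing. A **cutting** of $D$ consists of:

- finitely many cut points, away from the crossings, with at least one on each component;
- a numbering $1,\dots,m$ of the *arcs* between consecutive cut points (arcs run straight through all crossings);
- an ordering $v_1,\dots,v_n$ of the real crossings such that each arc meets its real crossings in strictly increasing order.

Call the cuts *fine* if each arc contains at most one passage. Every ordering is then allowed, so cuttings exist.

If arc $i$ passes over arc $j$ at a crossing $v$ of sign $\varepsilon$, then $i\ne j$, and we put $\lambda(v)=\lambda_{ij}^{\varepsilon}$. Let $\pi\in S_m$ send each arc to the next arc along its component. The **braid of the cutting** is
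$$\beta=\lambda(v_1)\cdots\lambda(v_n)\,\pi\ \in VB_m.\tag{3}$$

**Lemma 2.** *Cut the closure of a braid word $w$ at the top endpoints. Number the arcs from left to right and order the crossings from top to bottom. Then $\beta=w$ in $VB_m$.*

*Proof.* Substitute (2) into $w$. Each real crossing contributes a factor whose exponent is its sign, and whose indices are the positions in which its overstrand and understrand enter it. Move all the $\tau$'s to the right, using $\rho\,\lambda_{i\rho,j\rho}=\lambda_{ij}\,\rho$. The indices become the positions in which these two strands start. The permutation left at the end sends the starting position of each strand to its final position, so it is $\pi$. ∎

**Lemma 3.** *Any two cuttings of $D$ give $\sim$-equivalent braids.*

*Proof.* First, for $a,b\in VB_m$ and $j\le m$,
$$a\,(j\ \ m{+}1)\,b\ \sim\ ab.\tag{4}$$
Indeed, let $g=(j\ \ m)$, with $g=1$ if $j=m$. The left side is $ag\tau_mgb$, and $ag\tau_mgb\sim gbag\,\tau_m\sim gbag\sim ab$.

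Now add a cut point on arc $j$. Keep the number $j$ for the first part, give the second part the number $m+1$, and keep the order of the crossings. Choose $r$ so that the crossings on the first part are among $v_1,\dots,v_r$ and those on the second part are among $v_{r+1},\dots,v_n$. Write $\beta=ab$ with $a=\lambda(v_1)\cdots\lambda(v_r)$, and put $t=(j\ \ m{+}1)$.

The new cut leaves $a$ unchanged, replaces $j$ by $m+1$ in the later factors, and replaces $\pi$ by $t\pi$. By (1), the new braid is
$$a\cdot t\,\lambda(v_{r+1})\cdots\lambda(v_n)\,t\cdot t\pi\;=\;a\,t\,b.\tag{5}$$
By (4), it is equivalent to $\beta$.

Given two cuttings, we may therefore add points until both have the same fine set of cuts. Renumbering the arcs conjugates $\beta$ by a permutation, so we may also assume that the numberings agree. Only the orders of the crossings can now differ. But no index occurs in two of the factors $\lambda(v)$, so these factors commute and the two braids are equal. ∎

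Write $[D]$ for the resulting $\sim$-class.

## 3. Proof of the theorem

### Equivalent closures give equivalent braids

By Lemma 2, $[D]$ contains $w$ whenever $D$ is the closure of $w$. So it suffices to prove $[D]=[D']$ when $D$ and $D'$ differ by one move in a disc $\Delta$.

Cut both diagrams where they meet $\partial\Delta$, and cut them finely, in the same way, outside $\Delta$. In Cases 3 and 4 we also cut one strand inside $\Delta$, in both diagrams. A move does not change which boundary points are joined, so the arcs of $D$ and $D'$ correspond. Give corresponding arcs the same number. Order the crossings inside $\Delta$ first, and those outside in a common order. The two braids are then
$$C\,q\,\pi\qquad\text{and}\qquad C'q\,\pi,$$
where $C,C'$ are the products of the factors from inside $\Delta$, and $q$ is the product of those from outside.

**Case 1: purely virtual and mixed moves.** Here $C=C'$. Both are empty, or both are the same single factor.

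**Case 2: RII with parallel strands, and RIII whose triangle is not cyclically oriented.** The strands in $\Delta$ can be drawn running downwards. The two tangles are then classical braid words $w,w'$ that are equal in the braid group. Explicitly, the move is $\sigma_1^{\varepsilon}\sigma_1^{-\varepsilon}=1$ or
$$\sigma_1^{x}\sigma_2^{y}\sigma_1^{z}=\sigma_2^{z}\sigma_1^{y}\sigma_2^{x},\qquad x,y,z\in\{\pm1\},\quad y\in\{x,z\}.$$
Number these strands first, from left to right at the top, and order their crossings downwards. Lemma 2 gives $C\rho=w=w'=C'\rho$, where $\rho$ is the common permutation of $w$ and $w'$. Hence $C=C'$.

**Notation for Cases 3 and 4.** Let $D$ be the diagram with no crossings in $\Delta$, so $C=1$. The extra cut divides one strand in $\Delta$ into an arc $j$ followed by an arc $k$. Let there be $m+1$ arcs in all, and put
$$t=(j\ k),\qquad u=q\,t\pi.$$
Neither $j$ nor $k$ occurs as an index in $q$, so $t$ commutes with $q$. The two braids are therefore
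$$tu\qquad\text{and}\qquad C'tu.$$
Since $j\pi=k$, the permutation $t\pi$ fixes $k$. Thus $u$ comes from $VB_m$ by adding a strand on the right if we choose $k=m+1$, and on the left if we choose $k=1$.

**Case 3: RI, for a positive curl whose first passage is under, or a negative curl whose first passage is over.** Put the extra cut on the loop and choose $(j,k)=(m,m+1)$. Then $C'$ is $\lambda_{m+1,m}$ or $\lambda_{m,m+1}^{-1}$. By (2), the two braids are $\tau_mu$ and $\sigma_m^{\pm1}u$. Both are conjugate to right stabilizations of $u$.

**Case 4: RII with antiparallel strands.** The two crossings have opposite signs, and the two strands meet them in opposite orders. Leave one strand uncut, call it $i$, and order the two crossings along it. Let $\varepsilon$ be the sign of the first. Cut the other strand between the crossings. Then $i$ crosses first $k$ and then $j$.

Put $\lambda=\lambda_{ik}$ if $i$ is the overstrand, and $\lambda=\lambda_{ki}$ if it is the understrand. Then $C'=\lambda^{\varepsilon}\cdot t\lambda^{-\varepsilon}t$, so
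$$C'tu=\lambda^{\varepsilon}\,t\,\lambda^{-\varepsilon}\,u.\tag{6}$$
Choose for $i$ the strand that meets the negative crossing first, so that $\varepsilon=-1$. Number the arcs as follows.

| strand $i$ | numbering | $\lambda$ | $t$ | $\lambda^{-1}t\lambda$ |
|---|---|---|---|---|
| over | $(j,i,k)=(m-1,m,m+1)$ | $\tau_m\sigma_m$ | $\tau_m\tau_{m-1}\tau_m$ | $\sigma_m^{-1}\tau_{m-1}\sigma_m$ |
| under | $(k,i,j)=(1,2,3)$ | $\tau_1\sigma_1$ | $\tau_1\tau_2\tau_1$ | $\sigma_1^{-1}\tau_2\sigma_1$ |

Conjugate both braids so that $u$ comes first. The last two columns show that they differ by a right exchange in the first row and by a left exchange in the second.

All RII moves are now covered. The remaining two cases follow from Cases 2–4 inside $\Delta$.

**Case 5: the other two curls.** These turn in the opposite direction to the curls of Case 3. On the loop of such a curl, add the curl of Case 3 that has the opposite sign. The new curl lies outside the loop, which becomes a bigon. The first passages of the two curls are both over or both under. So an RII move removes both crossings and leaves a plain strand.

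**Case 6: RIII with a cyclically oriented triangle.** The top strand $T$ is to slide over the crossing $v$ of the other two strands. On the side of $T$ away from $v$, apply RII to those two strands, with the same strand on top as at $v$. Along them we now find $v'',v',T,v$, in this order.

The triangle formed by $T$ and $v'$ shares its $T$-side with the original triangle. At either end of that side it uses the opposite half of the transverse strand, so it is not cyclically oriented. Slide $T$ over $v'$ by Case 2, and cancel $v'$ with $v$ by RII. This realizes the move, with $v''$ in place of $v$.

Hence $[D]=[D']$ for every move, as required.

### Equivalent braids have equivalent closures

Draw the closing arcs on the right. Defining relations and conjugations change the closure by planar isotopies and the allowed local moves. A right stabilization adds a real or virtual curl.

In the closure of either side of a right exchange, the two displayed crossings bound an empty bigon, one side of which contains the last closing arc. Remove this bigon by a real or virtual RII move. The two resulting diagrams are the same.

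For a left exchange, first redraw the first closing arc around the left of the braid, and then argue in the same way. The redrawing is a *detour move* [8]: by virtual and mixed moves, an arc without real crossings can be replaced by any other arc with the same ends, all its crossings being virtual. This completes the proof. ∎

## 4. By-products

Nothing in this section is needed for the theorem.

**Alexander's theorem** [7, Proposition 3.1]. By its definition, $\lambda_{ij}^{\varepsilon}$ has a diagram with trivial permutation and one real crossing, of sign $\varepsilon$, where $i$ passes over $j$. So the closure of (3) has the same components and real crossings as $D$, joined in the same way. It differs from $D$ by isotopy and detour moves. Thus every virtual link is the closure of a virtual braid.

**The welded Markov theorem** [7, Theorem 7.2]. For welded links a strand may also slide over a virtual crossing. Correspondingly, the welded braid group [6] has the extra relations $\tau_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\tau_{i+1}$. *Two welded braids have equivalent closures if and only if they are related by conjugations and right stabilizations.*

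The "if" part is as before. For the converse, (1) and (2) turn the extra relation with $i=1$ into $\lambda_{31}\lambda_{32}=\lambda_{32}\lambda_{31}$. So factors with the same first index commute. The new move interchanges two such factors, and hence gives $C=C'$.

Exchange moves entered only through Case 4. There, take $i$ to be the overstrand and $k=m+1$. By (4),
$$C'tu=\lambda_{ik}^{\varepsilon}\lambda_{ij}^{-\varepsilon}\,tu=\lambda_{ij}^{-\varepsilon}\,t\,\lambda_{ij}^{\varepsilon}u\ \sim\ u\ \sim\ tu,$$
using only conjugation and stabilization. ∎

**The moves of Kauffman and Lambropoulou.** In [9, Theorem 3] the exchanges are replaced by the *under-threading* moves
$$u\leftrightarrow u\,\sigma_m^{-1}\tau_{m-1}\sigma_m,\qquad u\leftrightarrow u\,\tau_m\tau_{m-1}\sigma_{m-1}\tau_m\sigma_{m-1}^{-1}\tau_{m-1}\tau_m\qquad(u\in VB_m).$$
To see that these also suffice, take $i$ to be the overstrand in Case 4, and $k=m+1$. If $\varepsilon=-1$, choose $(j,i)=(m-1,m)$. If $\varepsilon=1$, choose $(i,j)=(m-1,m)$. Then $\lambda^{\varepsilon}t\lambda^{-\varepsilon}$ is the first or the second word appended to $u$ above, respectively. So the two forms of the theorem differ only in which side of the bigon is cut.

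**Conjugation follows from virtual $L$-moves.** Kauffman and Lambropoulou show that conjugation by a permutation follows from their virtual $L$-moves and braid isotopy [9, Lemmas 1 and 2]. After Lemma 1 they conjecture that conjugation by a real crossing does not. In fact it does.

The passage from $ab=(ag)(gb)$ to $(ag)\tau_m(gb)$ in (4) is a virtual $L$-move on the last strand. Applying (4) $m$ times takes $ab$ to $aPb$, and $ba$ to $bPa$, where
$$P=(1\ \ m{+}1)(2\ \ m{+}2)\cdots(m\ \ 2m).$$
The braid $PaP$ is a copy of $a$ on the last $m$ strands, so it commutes with $b$. Therefore $P(aPb)P=bPa$. This is conjugation by a permutation, so $ab$ and $ba$ are related by virtual $L$-moves and braid isotopy. In particular, real conjugation can be omitted from the moves in [9, Theorem 2].
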